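\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\Aut{\operatorname{Aut}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\qed{{\hfill $\Box$}\smallskip}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Domains with Piecewise Levi-Flat Boundary
\medskip\\
and Non-Compact Automorphism Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl We determine, in every dimension, the structure of bounded domains with generic piecewise $C^1$ Levi-flat boundary and non-compact automorphism group. Every such domain is the product of a polydisc and a flat bundle of half-planes and strips whose holonomy consists of translations. Non-trivial bundles occur already in $\CC^2$.
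\end{quotation}

\section{Introduction}

Let $\Omega\subset\CC^n$ be a bounded domain and $\Aut(\Omega)$ its group of biholomorphic self-maps. By a theorem of H. Cartan this is a Lie group acting properly on $\Omega$, so it is non-compact exactly when an orbit accumulates at $\partial\Omega$. If this happens at a strongly pseudoconvex point, then $\Omega$ is equivalent to the ball \cite{W}, \cite{Ros} (see \cite{IK} for a survey). We study the opposite extreme, where $\Omega$ is bounded by finitely many Levi-flat hypersurfaces.

The boundary of $\Omega$ is {\it generic piecewise $C^1$} if
$$
\Omega=\{x\in U:\rho_1(x)<0,\dots,\rho_N(x)<0\},
$$
where the $\rho_a$ are real $C^1$ functions on a neighborhood $U$ of $\overline\Omega$, and at each $x\in\partial\Omega$ the forms $\partial\rho_a(x)$ with $a\in I(x):=\{a:\rho_a(x)=0\}$ are linearly independent over $\CC$. For small $U$ the sets $S_a:=\{\rho_a=0\}$ are hypersurfaces, called the {\it faces}. A face is {\it pseudoconvex} if $\{\rho_a<0\}$ is locally pseudoconvex along it. It is {\it Levi-flat} if locally, in suitable holomorphic coordinates, it is a union of disjoint graphs $w=g(z)$ of holomorphic functions from a fixed ball in $\CC^{n-1}$ to the unit disc $\Delta$. For smooth faces this means that the Levi form vanishes. Levi-flat faces are pseudoconvex.

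The problem of describing such domains with Levi-flat faces and non-compact automorphism group goes back to Kim \cite{Kim}, who showed that the convex ones split off a disc. Fu and Wong \cite{FW} replaced convexity by the assumptions that $n=2$ and $\Omega$ is simply connected, and obtained the bidisc. Both results concern $C^\infty$ faces. Generic analytic polyhedra, for which $\rho_a=|f_a|^2-1$ with $f_a$ holomorphic, were treated for $n=2$ in \cite{KP}, \cite{KKS}, and for all $n$ by Zimmer \cite{Z}. They are products of a polydisc and a manifold with compact automorphism group. Without genericity, $\Omega$ is known to be a polydisc if the faces are $C^2$ and $\Omega$ is homogeneous \cite{P1} or, by recent work of Pu and Wang \cite{PW}, has a quotient of finite volume.

In all these results $\Omega$ is a product. This is not so in general, because the Levi foliations can have holonomy. Let $\HH$ be the upper half-plane, and let $\Sigma=\Sigma_1\times\dots\times\Sigma_s$, where each $\Sigma_l$ is either $\HH$ or the strip $\{0<\Im\zeta<\pi\}$. For a connected complex manifold $Y$ with universal cover $\tilde Y$ and a homomorphism $\chi:\pi_1(Y)\to\RR^s$, set
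$$
{\cal T}(Y,\Sigma,\chi):=(\tilde Y\times\Sigma)/\pi_1(Y),\qquad \gamma(y,\zeta):=(\gamma y,\zeta+\chi(\gamma)).
$$
We call this manifold a {\it twisted tube of rank $s$}. The group $\RR^s$ acts on it properly by translations in $\zeta$. We allow $s$ to be $0$ and $Y$ to be a point.

Our main result solves the problem with no assumptions on convexity, dimension, topology or the form of the defining functions.

\begin{theorem}\label{main}\sl Let $\Omega\subset\CC^n$ be a bounded domain with generic piecewise $C^1$ boundary all of whose faces are Levi-flat. Then there exist $r,s\ge0$ and a twisted tube of rank $s$, with all components of $\chi$ non-zero, such that
$$
\Omega\simeq\Delta^r\times{\cal T}(Y,\Sigma,\chi),
$$
and the closed subgroup $\Aut(\Delta)^r\times\RR^s$ is cocompact in $\Aut(\Omega)$. In particular, $\Aut(\Omega)$ has finitely many connected components, and it is non-compact if and only if $r+s>0$.
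\end{theorem}

\begin{corollary}\label{cor}\sl Let $\Omega$ be as in Theorem \ref{main}, with $\Aut(\Omega)$ non-compact.

\noindent (a) If $H^1(\Omega,\RR)=0$, then $\Omega\simeq\Delta^r\times Y$ with $r\ge1$ and $\Aut(Y)$ compact.

\noindent (b) If $n=2$, then $\Omega$ is equivalent to one of
$$
\begin{array}{ll}
\hbox{(i)}& \Delta\times Y,\\
\hbox{(ii)}& \{(y,\zeta)\in Y\times\CC:\ \Im\zeta>h(y)\},\\
\hbox{(iii)}& \{(y,\zeta)\in Y\times\CC:\ h(y)<\Im\zeta<h(y)+\pi\},
\end{array}
$$
where $Y$ is an open Riemann surface and $h$ is a harmonic function on $Y$.
\end{corollary}

Part (a) contains the splitting statements of \cite{Kim} and \cite{FW}. Each of (ii) and (iii) includes domains of our class that are not products. We do not attempt to describe which pairs $(Y,\chi)$ occur.

To obtain one fiber direction, only the faces through an accumulation point have to be Levi-flat. This gives a counterpart of the Wong--Rosay theorem.

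\begin{theorem}\label{local}\sl Let $\Omega\subset\CC^n$ be a bounded domain with generic piecewise $C^1$ boundary and pseudoconvex faces. Suppose that an orbit of $\Aut(\Omega)$ accumulates at $p\in\partial\Omega$ and that the faces containing $p$ are Levi-flat. Then $\Omega$ is equivalent to a twisted tube of rank $1$, possibly with $\chi=0$.
\end{theorem}

Sections \ref{faces} and \ref{discs} contain preliminaries on faces and on disc factors of hyperbolic manifolds. In Section \ref{scaling} we show that each Levi-flat face through an orbit accumulation point $p$ yields a disc factor of the universal cover of $\Omega$. We use Pinchuk's scaling method \cite{P2}, with coordinates adapted to nearby leaves as in \cite{FW}.

The main step is in Section \ref{corner}. Scaling describes these disc factors only along a sequence of orbit points, which may be very sparse. We prove that they are asymptotically normal to the faces along {\it every} sequence tending to $p$. It follows that the orbit is approximated, with sublinear error, by means of M\"obius transformations commuting with the holonomy. The theorems are deduced in Section \ref{classification}. Section \ref{examples} gives the non-product examples and shows that two of our hypotheses cannot be dropped.

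\section{Levi-Flat Faces}\label{faces}

Until Section \ref{examples}, $\Omega$ has generic piecewise $C^1$ boundary and pseudoconvex faces. In particular, it is Stein. We fix $x_*\in\Omega$ and write $\pi:\tilde\Omega\to\Omega$ for the universal covering and $\Gamma$ for its deck group. The Kobayashi distance $d_M$ of a manifold $M$ is the integrated form of the Kobayashi metric $\kappa_M$ \cite{Roy1}. Convergence of maps is locally uniform, and {\it the members of a sequence of maps need only be defined on any given compact set from some index on}.

\begin{lemma}\label{touch}\sl Let $X$ be a connected complex manifold and $f:X\to U$ a holomorphic map with $\rho_a\circ f\le0$. Then either $\rho_a\circ f<0$ or $\rho_a\circ f\equiv0$. In the second case, if $S_a$ is Levi-flat, $f$ locally takes values in a single graph.
\end{lemma}

\noindent{\bf Proof:} Let $f(\eta_0)\in S_a$, let $\nu$ be the inner unit normal at this point, and let $D$ be the intersection of $\{\rho_a<0\}$ with a small ball around it. On a small coordinate ball $B$ centered at $\eta_0$, and for small $\varepsilon>0$, the map $f+\varepsilon\nu$ takes values in $D$ at distance at least $c\varepsilon$ from $\partial D$. The plurisubharmonic functions
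$$
\log\varepsilon-\log\operatorname{dist}(f+\varepsilon\nu,\partial D)
$$
are uniformly bounded above on $B$ and non-negative at $\eta_0$. As $\varepsilon\to0$, they tend to $-\infty$ on the open set $B\cap\{\rho_a\circ f<0\}$. By the mean value inequality this set is empty. Hence $f^{-1}(S_a)$ is open and closed.

If $S_a$ is Levi-flat, the maps $f+\varepsilon\nu$ miss the graph through $f(\eta_0)$. By Hurwitz's theorem $f$ maps a neighborhood of $\eta_0$ into that graph.\qed

Thus the graphs in different charts of a Levi-flat face fit together into leaves. By the theorems of Montel and Hurwitz, the graph through a point depends continuously on the point.

Suppose that $p\in\partial\Omega$ lies on exactly $k$ faces, all Levi-flat. By genericity their leaves are transversal. The intersections of these leaves partition $\{x\in\partial\Omega:I(x)=I(p)\}$ into connected injectively immersed complex manifolds of dimension $n-k$. Let $L_p$ be the one containing $p$. Lemma \ref{touch} has the following consequences for a holomorphic map $f:X\to\overline\Omega$ with $X$ connected. If $f(X)$ meets $\Omega$, then $f(X)\subset\Omega$. If $p\in f(X)$, then $f$ is a holomorphic map into $L_p$.

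For smooth faces the next lemma is due to Diederich and Forn\ae ss (see Theorem 3.3 in \cite{FW}).

\begin{lemma}\label{normal}\sl Let $a\in I(p)$. Locally on $L_p$ there are a positive continuous function $\lambda_a$ and a holomorphic map $\theta_a$ into $(\CC^n)^*$ such that $d\rho_a=-\lambda_a\Im\theta_a$ at the points of $L_p$. Both are unique up to positive constant factors.
\end{lemma}

\noindent{\bf Proof:} Choose coordinates in which the given leaf of $S_a$ is $w=0$. Along it $\partial\rho_a=\mu(z)\,dw$, with $\mu$ continuous and nowhere zero. Take other leaves $w=g_j(z)$ with $g_j\to0$. The $g_j$ have no zeros, and
$$
0=\rho_a(z,g_j(z))=2\Re(\mu g_j)+o(|g_j|)
$$
locally uniformly. Hence $\arg\mu$ is a locally uniform limit of functions of the form $\hbox{const}-\arg g_j$, so it is pluriharmonic. Therefore $\mu=\frac i2\lambda_ae^F$ with $F$ holomorphic and $\lambda_a>0$, and we take $\theta_a:=e^Fdw$. Uniqueness holds because a positive holomorphic function is constant.\qed

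\begin{lemma}\label{distance}\sl If $S_a$ is Levi-flat, there is $C>0$ such that
$$
\log\frac1{|\rho_a(x)|}\le C\bigl(1+d_\Omega(x,x_*)\bigr)\quad\hbox{for all $x\in\Omega$.}
$$
\end{lemma}

\noindent{\bf Proof:} It suffices to find $\varepsilon,C>0$ such that $|\rho_a(x')|\le C|\rho_a(x)|$ whenever $x$ and $x'$ are joined by a path of Kobayashi length at most $\varepsilon$. The lemma then follows by subdividing paths. Since $\rho_a$ is bounded on $\Omega$, by compactness we may assume that $x$ is close to a given point $q\in S_a\cap\overline\Omega$.

Take a chart at $q$ as in the definition of Levi-flatness, and rotate $w$ so that $\partial\rho_a/\partial\Im w<0$ near $q$. Subtracting $i\delta$ from the $w$-coordinate of $x$, for some $\delta$ comparable to $|\rho_a(x)|$, we reach a graph $w=g(z)$ in $S_a$. Put $\ell:=w-g(z)$. There is a neighborhood $O$ of $q$, independent of $x$, such that on $O\cap\Omega$ we have $|\rho_a|\le C|\ell|$ and $\ell\notin -i[0,\infty)$.

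Fix a neighborhood $O'\Subset O$ of $q$. As $\Omega$ is bounded, every holomorphic map $\Delta\to\Omega$ sending $0$ into $O'$ maps a disc of fixed radius into $O$. Since $\log\ell$ takes values in a strip, the Schwarz lemma gives $|d\log\ell|\le C\kappa_\Omega$ on $O'\cap\Omega$. For small $\varepsilon$ our path stays in $O'$, because $\kappa_\Omega$ dominates a multiple of the Euclidean metric. Hence $|\ell(x')|\le C|\ell(x)|=C\delta$, as required.\qed

\section{Disc Factors}\label{discs}

We will repeatedly use the following form of H. Cartan's theorem (see \cite{Roy2} and \S5.4 of \cite{Ko}).
\smallskip

\noindent{\bf (C)} {\sl Let $X$ and $W$ be connected complex manifolds with $W$ hyperbolic, and let $f:X\times W\to W$ be holomorphic. If $f(\eta_0,\cdot)\in\Aut(W)$ for one $\eta_0$, then $f(\eta,\cdot)$ does not depend on $\eta$.}
\smallskip

\noindent Indeed, one reduces to $X=\Delta$ and $f(0,\cdot)=\hbox{id}$. Iterating $j$ times multiplies the first non-constant Taylor term in $\eta$ by $j$. This term must vanish, since holomorphic discs in $W$ are equicontinuous.

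\begin{lemma}\label{schwarz}\sl Let $f:\Delta^2\to\Delta$ and $\alpha:\Delta\to\Delta$ be holomorphic, with $f(\alpha(t),t)\equiv t$. If the derivative of $f$ in its first variable is non-zero at some point $(\alpha(t_0),t_0)$, then $\alpha\in\Aut(\Delta)$.
\end{lemma}

\noindent{\bf Proof:} We may assume that $t_0=\alpha(t_0)=0$. The partial derivatives $f_1,f_2$ at the origin satisfy $|f_1|+|f_2|\le1$ by the Schwarz lemma, and $f_1\alpha'(0)+f_2=1$. Since $f_1\ne0$, we get $|\alpha'(0)|=1$.\qed

The next statement belongs to the theory of product decompositions of hyperbolic spaces (see \cite{U}). We include a short proof.

\begin{proposition}\label{unique}\sl Write a connected hyperbolic manifold as $M=\Delta^m\times W$ with $m$ maximal. Up to biholomorphic maps of the two factors, every splitting $M\simeq\Delta\times W'$ is obtained by splitting off one of the $m$ discs. Consequently, every automorphism of $M$ is the product of an automorphism of $W$, M\"obius maps of the discs, and a permutation of the discs.
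\end{proposition}

\noindent{\bf Proof:} Let $\zeta_1,\dots,\zeta_m$ and $\zeta'$ be the disc coordinates of the two splittings. If all $\zeta_l$ were constant on the discs $\Delta\times\{\hbox{point}\}$ of the second one, then $W\simeq\{\zeta_1=\dots=\zeta_m=0\}$ would split off a disc. This contradicts the maximality of $m$.

So $\partial\zeta_l/\partial\zeta'\ne0$ at some point, for some $l$. Let $t\mapsto(\alpha(t),\beta(t))\in\Delta\times W'$ be the $l$th coordinate disc through this point. Lemma \ref{schwarz}, applied to $f(\zeta',t):=\zeta_l(\zeta',\beta(t))$, gives $\alpha\in\Aut(\Delta)$. By (C), $\zeta'=\alpha(\zeta_l)$ on all of $M$. The level sets of $\zeta_l$ now define a holomorphic family of biholomorphic maps $\Delta^{m-1}\times W\to W'$, which is constant by (C).\qed

We apply this to $\tilde\Omega$ and call the $m$ discs its {\it disc factors}. If the $l$th disc factor is preserved by $\Gamma$, we get a homomorphism $\chi_l:\Gamma\to\Aut(\Delta)$. Let $C_l$ be the centralizer of its image in $\Aut(\Delta)$. Acting on the $l$th disc alone, $C_l$ commutes with $\Gamma$, so it acts on $\Omega$.

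The centralizer of a non-trivial element of $\Aut(\Delta)$ is the one-parameter subgroup containing it. Hence exactly one of the following holds:
\begin{equation}\label{types}
\begin{array}{ll}
\hbox{(a)}&\hbox{$C_l$ is compact;}\\
\hbox{(b)}&\hbox{$\chi_l$ is trivial and $C_l=\Aut(\Delta)$;}\\
\hbox{(c)}&\hbox{$\chi_l$ is non-trivial and $\chi_l(\Gamma)\subset C_l\simeq\RR$.}
\end{array}
\end{equation}
In case (c) we identify the disc with $\HH$ if $C_l$ is parabolic and with the strip if $C_l$ is hyperbolic, so that $C_l$ becomes the group of real translations.

\section{Scaling Along a Leaf}\label{scaling}

Let $p\in\partial\Omega$ with $I(p)=\{1,\dots,k\}$, assume that $S_1,\dots,S_k$ are Levi-flat, and put $L:=L_p$. Let $V$ be a connected, simply connected Stein manifold and $\iota:V\to L$ a locally biholomorphic map. Fix $y_0\in V$ and put $q:=\iota(y_0)$.

Since $V$ is simply connected, the $\lambda_a$ and $\theta_a$ of Lemma \ref{normal} can be chosen globally on $V$. The $\theta_a$ are pointwise independent and $V$ is Stein, so there are holomorphic maps $v_1,\dots,v_k:V\to\CC^n$ for which $(\theta_a(v_b))$ is the identity matrix. The map
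$$
\tau:V\times\CC^k\to\CC^n,\qquad \tau(y,w):=\iota(y)+\sum_aw_av_a(y),
$$
is locally biholomorphic near $V\times\{0\}$. Writing $\rho_a$ also for $\rho_a\circ\tau$, we have
\begin{equation}\label{drho}
d\rho_a=-\lambda_a(y)\Im dw_a\quad\hbox{at $(y,0)$.}
\end{equation}

Use $(y,w)$ as coordinates near $q$, and let $x\in\Omega$ be close to $q$. There is a unique small $\delta_a(x)>0$ such that subtracting $i\delta_a(x)$ from $w_a(x)$ gives a point of $S_a$, and $\delta_a(x)$ is comparable to $|\rho_a(x)|$. The leaf of $S_a$ through this point has an equation
$$
\ell_{x,a}:=w_a-g_{x,a}=0,
$$
where $g_{x,a}$ is holomorphic, independent of $w_a$, and depends continuously on $x$. As $x\to q$, these leaves tend to the leaf $\ell_{q,a}=0$, which contains $V\times\{0\}$. By (\ref{drho}), $\ell_{q,a}=w_a+O(|w|^2)$.

The limit leaf has no holonomy along $V\times\{0\}$, because $V$ is simply connected. Continuing the nearby leaves through finitely many charts, we obtain the following. For every domain $K\Subset V$ containing $y_0$ there is $R>0$ such that, for $x$ close to $q$, the functions $\ell_{x,a}$ extend to $K\times\{|w|<R\}$ and tend there to $\ell_{q,a}$. Integrating $d\rho_a$ in the $w_a$-direction from the graph $w_a=g_{x,a}$, we get
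\begin{equation}\label{expansion}
\rho_a=-\lambda_a(y)\Im\ell_{x,a}+o(|\ell_{x,a}|)\quad\hbox{as $(x,w)\to(q,0)$,}
\end{equation}
uniformly in $y\in K$. Define
$$
\Lambda_x(y,w):=\left(y,\frac{\ell_{x,1}(y,w)}{\delta_1(x)},\dots,\frac{\ell_{x,k}(y,w)}{\delta_k(x)}\right),\qquad h_x:=\tau\circ\Lambda_x^{-1}.
$$
Let ${\cal M}:=V\times\HH^k$, with coordinates $(y,u)$. As $x\to q$, the point $\xi_x:=\Lambda_x(x)=(y(x),i,\dots,i)$ tends to $\xi_0:=(y_0,i,\dots,i)$.

\begin{proposition}\label{rescale}\sl Let $x_j\in\Omega$ tend to $q$, and put $h_j:=h_{x_j}$, $\xi_j:=\xi_{x_j}$.

\noindent (i) The $h_j$ form a sequence of locally biholomorphic maps ${\cal M}\to\Omega$ converging to $(y,u)\mapsto\iota(y)$. They are injective on a fixed neighborhood of $\xi_0$.

\noindent (ii) Let $X$ be connected, and let holomorphic maps $f_j:X\to\Omega$ converge to $\iota\circ\hat f$, where $\hat f:X\to V$ is holomorphic. Suppose that $f_j(\eta_j)=x_j$, $\eta_j\to\eta_0$ and $\hat f(\eta_0)=y_0$. Then, along a subsequence, $f_j=h_j\circ F_j$, where $F_j(\eta_j)=\xi_j$ and the $F_j$ converge to a holomorphic map $F=(\hat f,u_1,\dots,u_k):X\to{\cal M}$. Moreover,
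\begin{equation}\label{imu}
-\frac{\rho_a\circ f_j}{\delta_a(x_j)}\to(\lambda_a\circ\hat f)\Im u_a.
\end{equation}
\end{proposition}

\noindent{\bf Proof:} Let $R$ be small and $j$ large. For $y\in K$ the map $w\mapsto(\ell_{x_j,a}(y,w))_a$ has differential within $1/2$ of the identity on $\{|w|<R\}$, and its value at $0$ tends to $0$ uniformly in $y$. So it is injective, and its image contains a fixed ball around $0$. Since $\delta_a(x_j)\to0$, the maps $\Lambda_{x_j}^{-1}$ are eventually defined on each compact subset of ${\cal M}$ and tend to $(y,u)\mapsto(y,0)$. By (\ref{expansion}), on such a subset $\rho_a\circ h_j<0$ for $a\le k$ and large $j$. The other $\rho_a$ are negative on $L$. As $\tau$ is injective near $(y_0,0)$, this proves (i).

For (ii), write $f_j=\tau\circ\hat f_j$ with $\hat f_j\to(\hat f,0)$, and put $F_j:=\Lambda_{x_j}\circ\hat f_j$. By (\ref{expansion}), on each compact set the last $k$ components $u_{j,a}$ of $F_j$ satisfy $\Im u_{j,a}>-\varepsilon_j|u_{j,a}|$ with $\varepsilon_j\to0$. Thus they omit a fixed sector and form a normal family. Since $u_{j,a}(\eta_j)=i$, any limit $u_a$ is holomorphic, with $\Im u_a\ge0$ and $u_a(\eta_0)=i$. Hence $\Im u_a>0$. Formula (\ref{imu}) follows from (\ref{expansion}).\qed

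\begin{proposition}\label{split}\sl Suppose that $\phi_j\in\Aut(\Omega)$ and $x_j:=\phi_j(x_*)\to p$. Then the universal cover $\tilde L$ of $L$ is Stein. For $V=\tilde L$ and $q=p$ we have, along a subsequence,
$$
\phi_j\circ\pi=h_j\circ F_j,\qquad F_j(\tilde x_*)=\xi_j,
$$
where $\tilde x_*$ lies over $x_*$ and the $F_j$ converge to a biholomorphic map $F:\tilde\Omega\to\tilde L\times\HH^k$. Under $F$ the group $\Gamma$ acts on each of the $k+1$ factors separately, and its action on $\tilde L$ is free and properly discontinuous.
\end{proposition}

\noindent{\bf Proof:} By Montel's theorem and Lemma \ref{touch} we may assume that $\phi_j\to\phi$, where $\phi:\Omega\to L$ is holomorphic. For any $(V,\iota)$ as above, let $X$ be a component of
$$
\{(x,y)\in\Omega\times V:\phi(x)=\iota(y)\}.
$$
The projection $\varpi:X\to\Omega$ is locally biholomorphic. Choose any $\eta_0\in X$, take its $V$-coordinate as $y_0$, and apply Proposition \ref{rescale} to the maps $\phi_j\circ\varpi$ and the points $\phi_j(\varpi(\eta_0))$. We claim that the resulting map $F:X\to{\cal M}$ is biholomorphic.

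A subsequence of $E_j:=\phi_j^{-1}\circ h_j$ converges to a map $E:{\cal M}\to\overline\Omega$. From $E_j\circ F_j=\varpi$ we get $E\circ F=\varpi$, so $E({\cal M})\subset\Omega$ by Lemma \ref{touch}. From $\phi_j\circ E_j=h_j$ we then get $\phi(E(y,u))=\iota(y)$. Hence $\hat E(y,u):=(E(y,u),y)$ maps ${\cal M}$ to $X$, and $\hat E\circ F=\hbox{id}$. So $F\circ\hat E$ is the identity on the open set $F(X)$, and therefore everywhere. This proves the claim.

Now let $X^*$ be a component of the same fiber product formed with $\tilde L$ in place of $V$. It covers $\Omega$, so it is Stein \cite{S}. By the claim, over each coordinate ball $V\subset\tilde L$ it is a disjoint union of copies of $V\times\HH^k$. Hence the components of the fibers of $X^*\to\tilde L$ form a connected covering of $\tilde L$, which has one sheet. Thus $X^*$ is a holomorphic $\HH^k$-bundle over $\tilde L$. By (C) its transition maps are locally constant, so $X^*\simeq\tilde L\times\HH^k$. It follows that $\tilde L$ is Stein and that $X^*=\tilde\Omega$. The claim now applies to $V=\tilde L$ and $\eta_0=\tilde x_*$, and gives $F$.

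Each $\gamma\in\Gamma$ acts on $X^*$ as $(x,y)\mapsto(x,\gamma'y)$, where $\gamma\mapsto\gamma'$ embeds $\Gamma$ in the deck group of $\tilde L\to L$. By Lemma \ref{normal}, $\lambda_a\circ\gamma'=c\lambda_a$ for some $c>0$. The limit in (\ref{imu}) is $\Gamma$-invariant, so $\Im u_a\circ\gamma=c^{-1}\Im u_a$. Hence $u_a\circ\gamma=c^{-1}u_a+b$ with $b\in\RR$.\qed

\section{Orbits Near a Levi-Flat Corner}\label{corner}

We keep the assumptions and notation of Proposition \ref{split}, with $V=\tilde L$. Locally $\overline\Omega$ is $C^1$-diffeomorphic to a product of lines and half-lines, so it is a compact topological manifold with boundary whose interior is $\Omega$. Hence $\Gamma$ is finitely generated, and $\pi$ extends to the universal covering of $\overline\Omega$. Fix a continuous section $x\mapsto\tilde x$ of this covering near $p$.

Let $\tilde h_x$ be the lift of $h_x$ with $\tilde h_x(\xi_x)=\tilde x$. Since ${\cal M}$ is simply connected, it exists on any given compact set for $x$ close to $p$. Let $\tilde\phi_j\in\Aut(\tilde\Omega)$ be the lift of $\phi_j$ with $\tilde\phi_j(\tilde x_*)=\tilde x_j$. Then $\tilde\phi_j=\tilde h_{x_j}\circ F_j$.

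By Proposition \ref{unique}, the $k$ half-planes given by $F$ are disc factors of $\tilde\Omega$. After passing to a subsequence, all $\tilde\phi_j$ permute the disc factors in the same way. Number the factors so that $\tilde\phi_j$ sends the half-plane with coordinate $u_a$ to the $a$th one. Write $\tilde\Omega=\Delta^k\times Z$, and let $\omega:\tilde\Omega\to Z$ be the projection. Since $\tilde\phi_j$ normalizes $\Gamma$, Proposition \ref{split} gives
\begin{equation}\label{free}
\begin{array}{c}
\hbox{$\Gamma$ preserves each of the first $k$ disc factors,}\\
\hbox{and acts freely and properly discontinuously on $Z$.}
\end{array}
\end{equation}

\begin{proposition}\label{aligned}\sl For each $a\le k$, the $\kappa_Z$-length of the vector
$$
\frac{\partial(\omega\circ\tilde h_x)}{\partial u_a}(\xi_x)
$$
tends to $0$ as $x\in\Omega$ tends to $p$ in an arbitrary way.
\end{proposition}

\noindent{\bf Proof:} Split off the $a$th disc, $\tilde\Omega=\Delta\times W_a$, and let $\Pi$ be the corresponding projection of the tangent bundle onto the direction of $\Delta$. For $x\in\Omega$ near $p$ put
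$$
c(x):=du_a\Bigl((\tilde h_x^*\Pi)\frac\partial{\partial u_a}\Bigr)\quad\hbox{at the point $\xi_x$.}
$$
This function is continuous, since $\Lambda_x$ depends continuously on $x$. Near $\xi_0$ we have $\tilde h_{x_j}=\tilde\phi_j\circ F_j^{-1}$, and $\tilde\phi_j^*\Pi$ is the fixed projection that corresponds under $F$ to the $u_a$-direction. Hence $c(x_j)\to1$.

We will show that every sequence $x_j'\to p$ in $\Omega$ has a subsequence along which either $c\to0$, or $c\to1$ and the length in question tends to $0$. This suffices. Indeed, $p$ has arbitrarily small neighborhoods whose intersections with $\Omega$ are connected. Since $c$ is continuous and $c(x_j)\to1$, the first alternative cannot occur.

From now on $h_j,\tilde h_j,\xi_j$ refer to the points $x_j'$. Write $\tilde h_j=(\alpha_j,\beta_j)$, where for each $j$ the coordinate $\zeta$ on $\Delta$ is changed by a M\"obius map so that $\alpha_j(\xi_j)=0$. Define
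$$
f_j:\Delta\times{\cal M}\to\Omega,\qquad f_j(\zeta,\xi):=\pi(\zeta,\beta_j(\xi)).
$$
Passing to a subsequence, we may assume that $\alpha_j\to\alpha:{\cal M}\to\Delta$ and that the $f_j$ converge. Their limit sends $(0,\xi_0)$ to $p$, so it maps into $L$ and lifts to $\tilde L$. Proposition \ref{rescale} gives $f_j=h_j\circ G_j$, where $G_j(0,\xi_j)=\xi_j$ and $G_j\to G:\Delta\times{\cal M}\to{\cal M}$. By uniqueness of lifts,
\begin{equation}\label{lift}
\alpha_j(G_j(\zeta,\xi))=\zeta,\qquad\beta_j(G_j(\zeta,\xi))=\beta_j(\xi).
\end{equation}
Also, $G_j(\alpha_j(\xi),\xi)=\xi$ near $\xi_0$, because $h_j$ is injective there. Taking limits and using the identity theorem, we obtain
\begin{equation}\label{limit}
\alpha(G(\zeta,\xi))=\zeta,\qquad G(\alpha(\xi),\xi)=\xi.
\end{equation}
By (\ref{lift}), the projection $\tilde h_j^*\Pi$ at $\xi_j$ is $v\mapsto d\alpha_j(v)\,\partial_\zeta G_j(0,\xi_j)$. Therefore
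$$
c(x_j')\to\frac{\partial\alpha}{\partial u_a}(\xi_0)\cdot\frac{\partial(u_a\circ G)}{\partial\zeta}(0,\xi_0).
$$

Suppose that this limit is not $0$. Write ${\cal M}=\HH\times{\cal M}'$, $\xi=(u_a,\xi')$ and $\xi_0=(i,\xi_0')$. The manifold ${\cal M}'$ is hyperbolic, since ${\cal M}\simeq\tilde\Omega$. Identify $\HH$ with $\Delta$. By (\ref{limit}), Lemma \ref{schwarz} applies to
$$
(\zeta,t)\mapsto u_a\bigl(G(\zeta,(t,\xi_0'))\bigr)\quad\hbox{and}\quad A(t):=\alpha(t,\xi_0').
$$
So $A:\HH\to\Delta$ is biholomorphic. By (C), $\alpha=A(u_a)$ on all of ${\cal M}$, and then (\ref{limit}) gives $u_a\circ G=A^{-1}(\zeta)$.

By (\ref{limit}), the ${\cal M}'$-component of $G(\zeta,(i,\xi'))$ equals $\xi'$ for $\zeta=A(i)=0$. By (C) it equals $\xi'$ for all $\zeta$. Thus
$$
A'(i)\,\partial_\zeta G(0,\xi_0)=\frac\partial{\partial u_a},
$$
and $c(x_j')\to1$.

Finally, the vectors $e_j:=\partial/\partial u_a-A'(i)\,\partial_\zeta G_j(0,\xi_j)$ at $\xi_j$ tend to $0$. By (\ref{lift}), $d\beta_j(\partial/\partial u_a)=d\beta_j(e_j)$. The $\beta_j$ are defined on a fixed ball around $\xi_0$, so the $\kappa_{W_a}$-length of this vector tends to $0$. Projection from $W_a$ to $Z$ does not increase it.\qed

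Put $T(x):=\max_{a\le k}\log(1/|\rho_a(x)|)$.

\begin{proposition}\label{drift}\sl As $x\to p$ in $\Omega$, we have $d_Z(\omega(\tilde x),\omega(\tilde x_*))=o(T(x))$.
\end{proposition}

\noindent{\bf Proof:} Let $x(t)$ be obtained from $x$ by adding $it$ to all of $w_1,\dots,w_k$. By (\ref{drho}), for $x$ near $p$ and small $t\ge0$ we have $x(t)\in\Omega$ and $\delta_a(x(t))\ge c_0(e^{-T(x)}+t)$, with a constant $c_0>0$. The velocity of this path is the image under $dh_{x(t)}$ of a vector
$$
\sum_a b_a\frac\partial{\partial u_a},\qquad |b_a|=\frac{|d\ell_{x(t),a}(\dot x(t))|}{\delta_a(x(t))}\le\frac C{e^{-T(x)}+t}.
$$
Let $\varepsilon>0$. By Proposition \ref{aligned} there is $t_0\in(0,1/2)$ such that, for $x$ close to $p$, the projection to $Z$ of the lifted path has speed at most $\varepsilon/(e^{-T(x)}+t)$ on $[0,t_0]$. Its length is then at most $\varepsilon T(x)$. As $x\to p$, the endpoint of the lifted path converges in $\tilde\Omega$. So the distance in question is at most $\varepsilon T(x)+O(1)$.\qed

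By (\ref{free}), the groups $C_1,\dots,C_k$ of Section \ref{discs} are defined and act on $\Omega$.

\begin{proposition}\label{approx}\sl Along a subsequence, $d_\Omega(x_j,x_*)\to\infty$ and there are $g_j\in C_1\times\dots\times C_k$ such that
$$
d_\Omega(x_j,g_jx_*)=o\bigl(d_\Omega(x_j,x_*)\bigr).
$$
\end{proposition}

\noindent{\bf Proof:} Let $\gamma\in\Gamma$ be represented by a loop $\sigma$ at $x_*$. The element $\tilde\phi_j\gamma\tilde\phi_j^{-1}\in\Gamma$ sends $\tilde x_j$ to the endpoint of the lift of $\phi_j\circ\sigma$ that starts at $\tilde x_j$. These loops converge uniformly in $\overline\Omega$ to a loop at $p$, so their lifts converge in the universal cover of $\overline\Omega$. Hence $\tilde\phi_j\gamma\tilde\phi_j^{-1}$ is independent of $j$ for large $j$.

Since $\Gamma$ is finitely generated, after discarding finitely many terms all the maps $\Psi_j:=\tilde\phi_j\tilde\phi_1^{-1}$ commute with $\Gamma$. They also preserve each disc factor. So their components in the first $k$ discs form an element $g_j\in C_1\times\dots\times C_k$.

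The points $\tilde x_j=\Psi_j(\tilde x_1)$ and $g_j\tilde x_1$ have the same $\Delta^k$-coordinate. By Proposition \ref{drift},
$$
d_\Omega(x_j,g_jx_*)\le d_Z(\omega(\tilde x_j),\omega(\tilde x_1))+d_\Omega(x_1,x_*)=o(T(x_j)).
$$
It remains to note that $T(x_j)\to\infty$, and that $T(x_j)\le C(1+d_\Omega(x_j,x_*))$ by Lemma \ref{distance}.\qed

\section{The Classification}\label{classification}

\noindent{\bf Proof of Theorem \ref{local}:} Choose $x_*$ on the given orbit. If $C_1,\dots,C_k$ were all compact, the distances $d_\Omega(g_jx_*,x_*)$ would be bounded, which contradicts Proposition \ref{approx}. So for some $a\le k$ the $a$th disc factor is of type (b) or (c) in (\ref{types}). Hence $\tilde\Omega=\Sigma\times W_a$, where $\Sigma$ is a half-plane or a strip on which $\Gamma$ acts by real translations. By (\ref{free}), $\Gamma$ acts freely and properly discontinuously on $W_a$. Thus $\Omega$ is a twisted tube of rank $1$ over $W_a/\Gamma$.\qed

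\noindent{\bf Proof of Theorem \ref{main}:} Let $J_0$ and $J_1$ be the sets of $\Gamma$-invariant disc factors of types (b) and (c), respectively, and let $r:=|J_0|$. Let $H$ be the image in $\Aut(\Omega)$ of
$$
\prod_{l\in J_0\cup J_1}C_l=\Aut(\Delta)^r\times\RR^{J_1}.
$$

We first show that $d_\Omega(\phi(x_*),Hx_*)$ is bounded for $\phi\in\Aut(\Omega)$. Otherwise there are $\phi_j$ with $D_j:=d_\Omega(\phi_j(x_*),Hx_*)\to\infty$. Multiplying $\phi_j$ on the left by an element of $H$, we may assume that $x_j:=\phi_j(x_*)$ satisfies $d_\Omega(x_j,x_*)\le D_j+1$. A subsequence of $x_j$ converges to a boundary point, and Proposition \ref{approx} applies. By (\ref{types}), each $g_j$ acts as the product of an element of $H$ and an element of a fixed compact group. Hence
$$
D_j\le d_\Omega(x_j,g_jx_*)+O(1)=o(D_j),
$$
which is absurd.

By Lemma \ref{distance}, Kobayashi balls are relatively compact in $\Omega$. Since the action is proper, $\Aut(\Omega)=HQ$ for a compact set $Q$.

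The closure of the image of $\RR^{J_1}$ in $\Aut(\Omega)$ is a connected abelian Lie group, so it is isomorphic to $\RR^s\times{\mathbb T}$ with ${\mathbb T}$ a torus. The induced linear map $\RR^{J_1}\to\RR^s$ has dense image and is therefore onto. Choose $J\subset J_1$ such that it maps the coordinate subspace $\RR^J$ isomorphically onto $\RR^s$. Then $\RR^J$ embeds in $\Aut(\Omega)$ as a closed subgroup, so it acts properly on $\Omega$. Moreover,
\begin{equation}\label{cocompact}
\Aut(\Omega)=\bigl(\Aut(\Delta)^r\times\RR^J\bigr)\,{\mathbb T}Q.
\end{equation}

Write $\tilde\Omega=\Delta^r\times\Sigma\times\tilde Y$, where $\Sigma$ is the product of the factors in $J$. The group $\Gamma$ acts on the three factors separately. It acts trivially on $\Delta^r$, and on $\Sigma$ by the translations $\chi:=(\chi_l)_{l\in J}$. We must check that it acts freely and properly discontinuously on $\tilde Y$.

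Suppose that $y_j$ and $\gamma_jy_j$ stay in a compact subset of $\tilde Y$, where $\gamma_j\in\Gamma$. Fix $\zeta\in\Sigma$. In $\Omega$ we have
$$
\pi(0,\zeta,y_j)=\chi(\gamma_j)\cdot\pi(0,\zeta,\gamma_jy_j).
$$
Since $\RR^J$ acts properly, the $\chi(\gamma_j)$ are bounded. So the points $\gamma_j(0,\zeta,y_j)$ stay in a compact subset of $\tilde\Omega$, and only finitely many of the $\gamma_j$ are distinct. This is proper discontinuity. If $\gamma$ fixes a point of $\tilde Y$, it therefore has finite order. Then $\chi(\gamma)=0$, so $\gamma$ fixes a point of $\tilde\Omega$ and is trivial.

Thus $\Omega\simeq\Delta^r\times{\cal T}(Y,\Sigma,\chi)$ with $Y:=\tilde Y/\Gamma$. The connected group $\Aut(\Delta)^r\times\RR^s$ acts effectively and properly, so it is a closed subgroup of $\Aut(\Omega)$. It is cocompact by (\ref{cocompact}), and the remaining assertions follow.\qed

\noindent{\bf Proof of Corollary \ref{cor}:} If $H^1(\Omega,\RR)=0$, there are no non-zero homomorphisms $\Gamma\to\RR$. So $s=0$ and $r\ge1$. By (\ref{cocompact}), the subgroup $\Aut(Y)\subset\Aut(\Omega)$ has a relatively compact orbit in $Y$, so it is compact. This proves (a).

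For (b), apply Theorem \ref{local} at an orbit accumulation point. If $k=2$, then $Z$ is a point, $\Gamma$ is trivial by (\ref{free}), and $\Omega\simeq\Delta^2$. If $k=1$, the base $Y=Z/\Gamma$ is a covering of the curve $L_p$, which is immersed in $\CC^2$. So $Y$ is an open Riemann surface and $H^1(Y,{\cal O})=0$. Hence there is a holomorphic function $b$ on $\tilde Y$ with $b\circ\gamma=b+\chi(\gamma)$ for all $\gamma\in\Gamma$. In the coordinate $\zeta-b(y)$ the twisted tube takes the form (ii) or (iii), with $h=-\Im b$. For $\chi=0$ it is of the form (i).\qed

\section{Examples}\label{examples}

\noindent{\bf Twisted tubes occur.} Let $A:=\{1/2<|z|<2\}$ and $\vartheta:=\log|z|$. Define
$$
\begin{array}{l}
\Omega_1:=\{(z,w)\in A\times\CC:\ \Im w+(1+\vartheta)|w|^2<0\},\\[2mm]
\Omega_2:=\{(z,w)\in A\times\CC:\ \Im(we^{i\vartheta})+|w|^2\cos\vartheta<0\}.
\end{array}
$$
The fibers over $\overline A$ are round discs, so both domains are bounded and have generic piecewise real-analytic boundary. In the coordinate $u:=1/w-i$ they are given by $\Im u>\vartheta$ and $\Im(ue^{-i\vartheta})>0$. The second is a form of the non-smooth worm domain studied in \cite{Kis}.

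The faces over $\partial A$ are clearly Levi-flat. The remaining faces are foliated by the curves $u=t+i\log z$ and $u=tz^i$, respectively, with $t\in\RR\cup\{\infty\}$. The multivalued functions
$$
\zeta=u-i\log z\quad\hbox{and}\quad\zeta=\log u-i\log z
$$
present $\Omega_1$ and $\Omega_2$ as twisted tubes over $A$. The fibers are the half-plane and the strip, respectively, and the holonomy is $\zeta\mapsto\zeta+2\pi$. So both automorphism groups are non-compact.

In each case the universal cover is a bidisc, and $\Gamma$ acts non-trivially on both factors. By Proposition \ref{unique}, neither domain splits off a disc. By \cite{KKS}, neither is equivalent to a generic analytic polyhedron. Products of copies of $\Delta$, $\Omega_1$ and $\Omega_2$ realize every $r$ and every $\Sigma$.
\medskip

\noindent{\bf Genericity cannot be weakened to real transversality.} Consider
$$
\Omega_3:=\Bigl\{(z,u):\ |z|<1,\ 0<\arg u<\frac\pi2+\frac{\Re z}{10}\Bigr\}.
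$$
In the coordinates $z$ and $1/(u+1+i)$ this is a bounded analytic polyhedron. It is defined by $z$ and by M\"obius transforms of $u$ and $ue^{-iz/10}$, and its three faces are transversal over $\RR$. It is contractible and invariant under $u\mapsto tu$, $t>0$. If the conclusion of Theorem \ref{main} held, there would be a biholomorphic map $(F_1,F_2):\Omega_3\to\Delta^2$.

The argument of Remmert and Stein \cite{RS} excludes this. Let $f$ be one of $z$, $u$, $ue^{-iz/10}$, and let $X$ be a nowhere zero holomorphic vector field with $Xf=0$. Near a smooth point of the corresponding face, every limit of $(F_1,F_2)$ along level discs of $f$ approaching the face is a disc in $\partial\Delta^2$. Such a disc has a constant component. So $XF_1\cdot XF_2$ tends to $0$ at this part of the face, and it vanishes identically by Rad\'o's theorem. Hence each of the three forms $df$ is proportional to $dF_1$ or to $dF_2$. This is impossible, since they are pairwise independent.
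\medskip

\noindent{\bf Levi-flatness near $p$ alone is not enough in Theorem \ref{local}.} Let $\psi\ge0$ be a smooth subharmonic function on $\CC$ that vanishes near $0$ and is strictly subharmonic somewhere in $\Delta$. The domain
$$
\Omega_4:=\{(z,w)\in\Delta\times\CC:\ \Im w+(1+\psi(z))|w|^2<0\}
$$
is given by $\Im u>\psi(z)$ in the coordinate $u=1/w-i$. It is bounded and contractible, and has generic piecewise smooth boundary with pseudoconvex faces. An orbit of the real translations in $u$ accumulates at the origin, near which $\partial\Omega_4$ is Levi-flat.

If $\Omega_4$ were a twisted tube of rank $1$, it would be equivalent to the bidisc and hence homogeneous. Since it has strongly pseudoconvex boundary points, it would also be equivalent to the ball by \cite{Ros}, a contradiction.

\end{document}
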